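# Parabolic boundary value problems with measurable coefficients on time-varying graph domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher, Egert and Nyström proved quadratic estimates for the parabolic Dirac operator and deduced $L^2$ well-posedness results for $\partial_t-\operatorname{div}A(x,t)\nabla$ on the half-space. They left time-dependent domains as an open problem. We prove the quadratic estimates, the representation of solutions and the nontangential estimates above every regular Lip(1,1/2) graph, for all bounded measurable complex elliptic $A(x,t)$, with no smallness assumption. We deduce well-posedness results on such domains. In particular, the theorem of Hofmann and Lewis for the heat equation extends to all systems with measurable Hermitian coefficients $A(x)$.

## 1. Introduction

Let $n,m\ge1$ and $z=(x,t)\in\mathbb R^n\times\mathbb R$. Let $A(z)$ be a bounded measurable matrix on $\mathbb C^{(1+n)m}$ with $\operatorname{Re}A\xi\cdot\bar\xi\ge\kappa|\xi|^2$, where $\kappa>0$. We study $\mathbb C^m$-valued weak solutions ($u,\nabla u\in L^2_{loc}$) of
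$$\partial_tu-\operatorname{div}_{y,x}A(x,t)\nabla_{y,x}u=0\quad\text{in }\Omega=\{(y,z):y>\varphi(z)\}.\tag{1.1}$$

Put $\rho(x,t)=(|x|^4+t^2)^{1/4}$. Let $\Lambda$ be the Fourier multiplier with symbol $\rho(\xi,\tau)$, and let $\dot H^\sigma=\Lambda^{-\sigma}L^2$ for $|\sigma|\le1$. These are spaces of distributions, since the homogeneous dimension $d=n+2$ exceeds $2$. We assume that $\varphi$ is real and *regular Lip(1,1/2)*:
$$|\varphi(z)-\varphi(z')|\le M\rho(z-z'),\qquad \beta:=\partial_t\varphi=\Lambda b,\qquad\|b\|_{BMO}\le K.\tag{1.2}$$
Here BMO is parabolic. This is the Lewis–Murray condition in the form used in [HL].

### Previous results

*Rough coefficients, time-independent domains.* For $\varphi=0$, Auscher, Egert and Nyström proved quadratic estimates for the associated Dirac operator [AEN, Theorem 2.3]. They deduced well-posedness for block, triangular, constant, and time-independent Hermitian matrices [AEN, Theorem 2.32]. For real equations, the $L^p$ Dirichlet and regularity problems are solvable for some $p$ [AEN2, DPU].

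Time-dependent domains are posed as an open problem in the introduction of [AEN], and are still excluded in [DPU]. The obstacle is that flattening the boundary creates a drift whose coefficient $\beta$ is only a distribution.

*Time-varying domains.* Under (1.2), the heat equation is treated in [LM, Ho, HL]. Hofmann and Lewis [HL] solved its $L^2$ Dirichlet, regularity and Neumann problems for arbitrary $M$ and small $K$. There are extensions to certain constant coefficient systems [N1] and, for the Dirichlet problem, to real coefficients satisfying Carleson smoothness conditions [HL2, DDH]. For real measurable coefficients, Dindoš [D] proves a conditional Dirichlet–regularity duality.

To my knowledge, quadratic estimates and $L^2$ solvability for (1.1) were not known for measurable coefficients on the domains (1.2).

### Results

Put $v(\lambda,z)=u(\lambda+\varphi(z),z)$ and $\nabla=\nabla_{\lambda,x}$. Formally, (1.1) becomes
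$$\partial_tv-\beta\,\partial_\lambda v-\operatorname{div}B\nabla v=0,\qquad B=J^*AJ=\begin{pmatrix}a&B_{01}\\B_{10}&B_{11}\end{pmatrix},\tag{1.3}$$
where $J(\xi_0,\xi')=(\xi_0,\xi'-\xi_0\nabla_x\varphi)$. Lemma 2.1 provides an operator $E:\dot H^1\to L^2$ of norm $\lesssim K$ such that multiplication by $\beta$ equals $E+E^*$. We fix it and set
$$C_1=B_{01}\nabla_x+E,\qquad C_2=-\operatorname{div}_xB_{10}-E^*,\qquad L=\partial_t-\operatorname{div}_xB_{11}\nabla_x .$$
For $U=(h,\Lambda f)\in L^2(\mathbb R^{n+1};\mathbb C^{2m})$ define
$$g=a^{-1}(h-C_1f),\qquad \mathcal MU=-\big(\Lambda^{-1}(C_2g+Lf),\,g\big),\qquad T=\Lambda\mathcal M,\tag{1.4}$$
with maximal domain. With $U_v=(a\partial_\lambda v+C_1v,\Lambda v)$, equation (1.3) reads $\partial_\lambda U_v+TU_v=0$. The usual conormal derivative $(1,-\nabla_x\varphi)\cdot A\nabla u$ corresponds to $h_\nu:=h-Ef$.

**Theorem A.** *For all $A$ and $\varphi$ as above, $T$ is injective and bisectorial, and*
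$$\int_0^\infty\|sT(1+s^2T^2)^{-1}U\|_2^2\,\frac{ds}s\approx\|U\|_2^2 .$$
*Hence $T$ has a bounded $H^\infty$ calculus. The constants depend only on $n,m,\kappa,\|A\|_\infty,M,K$.*

For $\varphi=0$ and $E=0$, the operator $T$ is similar to the Dirac operator $PM$ of [AEN] on the closure of its range. So that case is [AEN, Theorem 2.3].

Let $\mathcal V$ be the space of $v\in L^2_{loc}((0,\infty);\dot H^1)$ with $\partial_\lambda v\in L^2_{loc}((0,\infty);L^2)$. Note that $\|U_v\|_2\approx\|\partial_\lambda v\|_2+\|\Lambda v\|_2$. Define $\mathcal X^\sigma\subset\mathcal V$ by finiteness of
$$\|v\|_{\mathcal X^\sigma}^2=\int_0^\infty\lambda^{1-2\sigma}\|U_v\|_2^2\,d\lambda\quad(0\le\sigma<1),\qquad \|v\|^2_{\mathcal X^1}=\sup_{r>0}\frac1r\int_r^{2r}\|U_v\|_2^2\,d\lambda .$$
Let $\mathcal H^\sigma=\{(h,\Lambda f):h\in\dot H^{\sigma-1},\,f\in\dot H^\sigma\}$. Let $\chi^\pm$ be the indicators of $\{\pm\operatorname{Re}>0\}$, and put $|T|=T(\chi^+-\chi^-)(T)$. Let $\tilde NF(z)$ be the supremum over $r>0$ of the $L^2$ averages of $F$ on the Whitney regions $(r,2r)\times\{\rho(\cdot-z)<r\}$.

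**Theorem B.** *Let $0\le\sigma\le1$. The projections $\chi^\pm(T)$ extend boundedly to $\mathcal H^\sigma$; call their ranges $\mathcal H^\sigma_\pm$. The weak solutions of (1.1) with $v\in\mathcal X^\sigma$ are exactly those given by*
$$U_v(\lambda)=e^{-\lambda|T|}U,\qquad U=(h,\Lambda f)\in\mathcal H_+^\sigma .$$
*For these, $U_v(\lambda)\to U$ in $\mathcal H^\sigma$ as $\lambda\to0$, and $\|v\|_{\mathcal X^\sigma}\approx\|U\|_{\mathcal H^\sigma}$. Moreover*
$$\|\tilde N(\nabla v,\Lambda v)\|_2\approx\|v\|_{\mathcal X^1}\quad(\sigma=1),\qquad\|\tilde Nv\|_2\lesssim\|v\|_{\mathcal X^0}\quad(\sigma=0),$$
*and in both cases the Whitney averages converge a.e. to the boundary values.*

The problem $(D)_\sigma$ asks for a solution in $\mathcal X^\sigma$ with prescribed $f\in\dot H^\sigma$. The problem $(N)_\sigma$ prescribes $h\in\dot H^{\sigma-1}$. Thus $(D)_0$, $(D)_1$ and $(N)_1$ are the $L^2$ Dirichlet, regularity and Neumann problems. As in [AEN], a problem is *compatibly well posed* if it is uniquely solvable, and its solution agrees with the one for $\sigma=1/2$ when the datum lies in both spaces.

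**Theorem C.**

1. *For all $A$ and $\varphi$, both problems are compatibly well posed for $\sigma$ near $1/2$.*
2. *Let $A=A(x)$ be Hermitian and let $M$ be arbitrary. There is $K_0=K_0(n,m,\kappa,\|A\|_\infty,M)>0$ such that, if $K\le K_0$, both problems are compatibly well posed for all $\sigma\in[0,1]$.*
3. *If $(D)_\sigma$ or $(N)_\sigma$ is compatibly well posed for $A_0(x,t)$ on the half-space, then it is so for $(A,\varphi)$ whenever $\|A-A_0\|_\infty+M+K$ is small enough. This applies to every case of [AEN, Theorem 2.32].*
4. *In parts 2 and 3, $(N)_1$ remains uniquely solvable if $h_\nu$ is prescribed instead of $h$. Whenever $(D)_0$ is compatibly well posed, every weak solution with $\tilde Nv\in L^2$ lies in $\mathcal X^0$, and every weak solution with $\tilde N(\nabla v)\in L^2$ lies in $\mathcal X^1$ up to a constant.*

So in case 2 the three classical $L^2$ problems are uniquely solvable in the usual nontangential classes. Neither restriction in part 2 can be dropped. Smallness of $K$ is needed already for the heat equation [HL]. Time-independence is needed already for real symmetric $A$ and $\varphi=0$ [N2]. Also, among Lip(1,1/2) graphs, (1.2) is necessary for $L^p$ solvability of the heat equation [BHMN].

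The proof of Theorem A has two parts. First we write the drift as a skew-symmetric term with *bounded* coefficients, acting on an enlarged nonlocal gradient, plus a remainder. A $T(b)$ argument handles the resulting nonlocal system. Then we show that the remainder, although not small, changes the resolvent only by an error with finite square function.

## 2. Notation and the drift

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^{n+1})$, and $|||F|||^2=\int_0^\infty\|F(s)\|^2\,ds/s$. Dilations and cubes are parabolic. A *multiplier of order $k$* has a symbol that is smooth off $0$ and homogeneous of degree $k$.

We write $D^\alpha=|\partial_t|^\alpha$ and let $H$ have symbol $i\operatorname{sgn}\tau$. Then $\partial_t=HD$ and $\|\Lambda f\|\approx\|\nabla_xf\|+\|D^{1/2}f\|$. Put $\psi_s=s^{-d}\psi(x/s,t/s^2)$. Let $P_s$ be convolution with $p_s$, where $p\in C_c^\infty$ is even, nonnegative and has integral $1$.

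We use the elementary bounds
$$\|f(\cdot+w)-f\|\lesssim\rho(w)^\theta\|\Lambda^\theta f\|\quad(0\le\theta\le1),\tag{2.1}$$
$$\sup_r\frac1r\int_r^{2r}\|F\|^2d\lambda\lesssim\|\tilde NF\|^2\lesssim|||F|||^2 .\tag{2.2}$$
Changing the Whitney parameters changes $\|\tilde NF\|$ by at most a constant factor.

**Lemma 2.1.** *There are finitely many scalar multipliers $\mathcal P_j$ of order one, depending only on $n$, and functions $b_j$ with $\|b_j\|_\infty\lesssim K$, such that $\beta=\sum\mathcal P_j^*b_j$. For any such $b_j$, put $E_0=\sum\bar b_j\mathcal P_j$. Then $\mathcal R=\beta-E_0-E_0^*$ satisfies*
$$|\langle\mathcal Rf,g\rangle|\lesssim K\|\Lambda^{1/2}f\|\,\|\Lambda^{1/2}g\|.\tag{2.3}$$
*Consequently*
$$E=E_0+\Big(\int_0^\infty e^{-s\Lambda}\mathcal Re^{-s\Lambda}ds\Big)\Lambda$$
*maps $\dot H^1$ to $L^2$ with norm $\lesssim K$, and $\beta=E+E^*$.*

*Proof.* The first step uses an idea of Coifman and Dahlberg [CD]. Take a partition of unity $\sum m_j=1$ by symbols of order zero, each supported in one of the regions $\{\pm\xi_i\ge c\rho\}$ or $\{\pm\tau\ge c\rho^2\}$. Put $\mathcal P_j=m_j\Lambda$.

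Suppose $F\in L^1$ has spectrum in $\{\tau\ge c\rho^2\}$. Choose $\theta\in C_c^\infty(\mathbb R)$ with $\theta(0)=1$, and $\theta_1\in C_c^\infty(\mathbb R^n)$ equal to $1$ on a large ball. Then $\theta_1(s\xi)\theta(s^2\tau)\hat F=\theta(s^2\tau)\hat F$ for all $s>0$. So a parabolic radial maximal function of $F$ equals a one-dimensional radial maximal function of $F(x,\cdot)$. For a.e. $x$, the function $F(x,\cdot)$ belongs to the analytic Hardy space of the line. By the Hardy–Littlewood theorem, the maximal function has $L^1$ norm $\lesssim\|F\|_1$. The other regions are treated alike.

The parabolic Hardy space is characterized by any such maximal function, and its dual is BMO [FS]. Hence $|\langle\beta,\psi\rangle|\lesssim K\sum\|\mathcal P_j\psi\|_1$ for Schwartz $\psi$. The Hahn–Banach theorem gives the $b_j$.

The form of $\mathcal R$ is Hermitian, since $\beta$ is real. It is continuous on $W^{2,2}\times W^{2,2}$, since $\mathcal P_j$ maps $W^{2,1}$ to $L^1$. By Littlewood–Paley decomposition and Schur's test, it suffices to prove
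$$|\langle\mathcal Rf,g\rangle|\lesssim K2^k\|f\|\|g\|$$
when $k\le l$ and $f,g$ have spectra in $\{2^{k-1}\le\rho\le2^{k+1}\}$ and $\{2^{l-1}\le\rho\le2^{l+1}\}$. The term $\langle E_0f,g\rangle$ obeys this bound. The rest is
$$\langle\beta f,g\rangle-\langle f,E_0g\rangle=\sum_j\big\langle b_j,\ \mathcal P_j(\bar fg)-\bar f\,\mathcal P_jg\big\rangle .$$
If $l<k+4$, then $\mathcal P_j$ acts on $g$ and $\bar fg$ by a kernel of $L^1$ norm $\lesssim2^k$, which suffices. If $l\ge k+4$, it acts on both by a kernel $2^l\psi_{2^{-l}}$, with a fixed Schwartz function $\psi$. By (2.1),
$$\|\mathcal P_j(\bar fg)-\bar f\mathcal P_jg\|_1\le2^l\int|\psi_{2^{-l}}(w)|\,\|f(\cdot-w)-f\|\,\|g\|\,dw\lesssim2^k\|f\|\|g\|.$$
This proves (2.3).

By (2.3), $\mathcal I=\int_0^\infty e^{-s\Lambda}\mathcal Re^{-s\Lambda}ds$ is self-adjoint with norm $\lesssim K$. Integrating the $s$-derivative of the integrand gives $\mathcal I\Lambda+\Lambda\mathcal I=\mathcal R$. ∎

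**Mollification.** The function $\varphi^\varepsilon=P_\varepsilon\varphi$ satisfies (1.2), and all its derivatives of positive order are bounded. For it we use the functions $P_\varepsilon b_j$. The resulting operator $E^\varepsilon$ is the $p_\varepsilon$-average of the translates of $E$. Hence, as $\varepsilon\to0$,
$$E^\varepsilon\to E\ \text{ and }\ (E^\varepsilon)^*\to E^*\ \text{ strongly},\qquad B^\varepsilon\to B\ \text{ boundedly a.e.}\tag{2.4}$$

For $v\in\mathcal V$ we interpret $\partial_tv-\beta\partial_\lambda v$ as the distribution $\mathcal Tv$ given by the skew-Hermitian form
$$(\mathcal Tv,w)=\int\big(\langle\partial_tv,w\rangle+\langle Ev,\partial_\lambda w\rangle-\langle\partial_\lambda v,Ew\rangle\big)\,d\lambda .$$
Truncation and mollification converge in $\mathcal V$, so $\mathcal T$ is a local operator there.

**Lemma 2.2.** *For $v\in\mathcal V$, equations (1.1) and (1.3) are equivalent. Every weak solution of (1.1) satisfies*
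$$\int_r^{2r}\big(\|\partial_\lambda v\|^2+\|\Lambda v\|^2\big)d\lambda\lesssim r^{-2}\int_{r/2}^{4r}\|v\|^2d\lambda\tag{2.5}$$
*whenever the right side is finite.*

*Proof.* Write $v=\Psi u$. The map $\Psi$ is unitary on $L^2(\mathbb R^{n+2})$. It is an isomorphism of $L^2_tW^{1,2}$, and hence of $L^2_tW^{-1,2}$. Let $\mathcal W=\{u\in L^2_tW^{1,2}:\partial_tu\in L^2_tW^{-1,2}\}$. We claim that
$$\|\Lambda\Psi u\|_{L^2(\mathbb R^{n+2})}\lesssim\|u\|_{\mathcal W},\qquad\mathcal T\Psi u=\Psi\partial_tu\qquad(u\in\mathcal W).\tag{2.6}$$
For $u\in C_c^\infty$ and smooth $\varphi$, the identity is the chain rule. Testing it with $Hv$ gives
$$\|D^{1/2}v\|_2^2\lesssim\|u\|_{\mathcal W}^2+K\|\Lambda v\|_2\|\partial_\lambda v\|_2,$$
which yields the bound. We pass to general $\varphi$ by (2.4) and weak compactness, and then to general $u$ by density.

If $u$ solves (1.1), then $\chi u\in\mathcal W$ for $\chi\in C_c^\infty(\Omega)$. So (2.6) and locality give (1.3). Conversely, by (2.6) and density, (1.3) may be tested with $\Psi w$ for $w\in C_c^\infty(\Omega)$. Skew-symmetry gives $(\mathcal Tv,\Psi w)=-(u,\partial_tw)$, and (1.1) follows.

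For (2.5), rescale to $r=1$. The usual Caccioppoli inequality bounds $\nabla u$ on an intermediate slab. Now apply (2.6) to $\theta(y-P_c\varphi)u$, with a suitable cutoff $\theta$ and small $c=c(M)$. ∎

## 3. Quadratic estimates for nonlocal Dirac operators

For an operator $T$ write $R_s=(1+isT)^{-1}$ and $Q_s=\frac1{2i}(R_{-s}-R_s)=sT(1+s^2T^2)^{-1}$.

**Proposition 3.1.** *Let $\mathcal M=\mathcal S'\mathbf M\mathcal S$. Here $\mathbf M$ is multiplication by a bounded matrix, $\mathcal S$ and $\mathcal S'$ are matrix multipliers of order zero, and $\mathcal SU$ contains $U$ among its components. Suppose that $\mathcal M$ is invertible on $L^2$, and that $T=\Lambda\mathcal M$ satisfies $\sup_{s\in\mathbb R}\|R_s\|<\infty$. Then*
$$|||Q_sU|||+\|\tilde N(\mathcal SR_sU)\|\lesssim\|U\|.$$
*The constant depends only on $\mathcal S$, $\mathcal S'$ and the bounds for $\mathbf M$, $\mathcal M^{-1}$ and $R_s$.*

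The proof follows the $T(b)$ scheme of [AHLMT, AKM, AAM]. Polynomial off-diagonal bounds for other nonlocal operators appear in [AEN, Ha].

*Proof.* **Step 1: weighted resolvent bounds.** Put $\mathcal P=\mathcal S\Lambda\mathcal S'$ and $\mathbf T=\mathcal P\mathbf M$, with maximal domain. The projection $\mathcal S\mathcal M^{-1}\mathcal S'\mathbf M$ splits $L^2$ as $\mathcal SL^2\oplus\ker(\mathcal S'\mathbf M)$. In this splitting $\mathbf T$ is similar to $T\oplus0$. So $\mathbf R_s=(1+is\mathbf T)^{-1}$ is uniformly bounded, and $\mathbf R_s\mathcal S=\mathcal SR_s$.

Let $w=(1+\rho^4)^{-(d+1)/8}$. We claim that
$$\|[w,\mathcal P]G\|\lesssim\|wG\|.\tag{3.1}$$
Split $\mathcal P=\mathcal P_{near}+\mathcal P_{far}$, where the kernel of $\mathcal P_{near}$ is supported in $\{\rho\le1\}$ and that of $\mathcal P_{far}$ is $O(w^2)$. The kernel of $w\mathcal P_{far}w^{-1}$ is $O(w^2(z-z'))$ when $\rho(z')\le2\rho(z)$, and $O(w(z)w(z'))$ otherwise. Since $w\in L^2$, this operator is bounded, as is $\mathcal P_{far}$.

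The symbol of $\mathcal P$ satisfies $|\mathcal P(\zeta)-\mathcal P(\zeta')|\lesssim\rho(\zeta-\zeta')$. Therefore $\|[\eta,\mathcal P_{near}]\|\lesssim\int(1+\rho)|\hat\eta|$ for $\eta\in C_c^\infty$. If $G$ is supported in a unit cube $Q$, we may replace $w$ in $[w,\mathcal P_{near}]G$ by a smooth truncation of $w$ near $Q$. All derivatives of $w$ are $O(w)$, so the resulting bound is $C\|wG\|$. Summing over $Q$ with bounded overlap proves (3.1).

Let $w^r$ be $w$ dilated to scale $r$ and centred at $z_0$. If $Y=\mathbf R_sW$, then
$$(1+is\mathbf T)(w^rY)=w^rW-is[w^r,\mathcal P]\mathbf MY.$$
By (3.1) and scaling, $\|w^rY\|\lesssim\|w^rW\|+(|s|/r)\|w^rY\|$. Taking for $r$ a large multiple of $|s|$ gives
$$\int\frac{|\mathbf R_sW|^2\,dz}{(1+\rho(z-z_0)/|s|)^{d+1}}\lesssim\int\frac{|W|^2\,dz}{(1+\rho(z-z_0)/|s|)^{d+1}}.\tag{3.2}$$
Thus $\mathbf R_s$ extends to this weighted space, which contains the constants.

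**Step 2: principal part.** For $s>0$, let $\mathbb A_s$ average over the dyadic cubes $Q$ with $\ell(Q)\le s<2\ell(Q)$. Define matrix functions $\gamma^\pm_s$ by $\gamma_s^\pm e=\mathbf R_{\pm s}e$ for constant vectors $e$. By (3.2), $\int_Q|\gamma_s^\pm|^2\lesssim|Q|$ on these cubes. So $\gamma^\pm_s\mathbb A_s$ is uniformly bounded.

If $G=\mathbb A_sG$, then $\|G(\cdot+z)-G\|^2\lesssim\min(1,\rho(z)/s)\|G\|^2$. Integrating against $\rho(z)^{-d-1/2}dz$ gives
$$\|(s\Lambda)^{1/4}\mathbb A_s\|\lesssim1.\tag{3.3}$$

With $W=\mathcal SU$, write
$$\mathcal SR_{\pm s}U-\gamma^\pm_s\mathbb A_sW=\mathcal SR_{\pm s}(1-P_s)U+(\mathbf R_{\pm s}-\gamma_s^\pm\mathbb A_s)P_sW-\gamma_s^\pm\mathbb A_s(1-P_s)W.$$
The first term has norm $\lesssim\|(s\Lambda)^{-1}(1-P_s)U\|$, because $sR_{\pm s}\Lambda=sR_{\pm s}T\mathcal M^{-1}$ is bounded. The third has norm $\lesssim\|(s\Lambda)^{-1/4}(1-P_s)W\|$, by the adjoint of (3.3).

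On $Q$, the second term equals $\mathbf R_{\pm s}(G-G_Q)$, where $G=P_sW$ and $G_Q$ is its mean over $Q$. Apply (3.2), sum over $Q$, and use (2.1). Its squared norm is at most a constant times
$$s^{-d}\int\frac{\|G(\cdot+z)-G\|^2}{(1+\rho(z)/s)^{d+1}}\,dz\lesssim\|(s\Lambda)^{1/4}P_sW\|^2 .$$
Since $1-\hat p=O(\rho^2)$, Plancherel's theorem now gives
$$|||\mathcal SR_{\pm s}U-\gamma_s^\pm\mathbb A_s\mathcal SU|||\lesssim\|U\|.\tag{3.4}$$

The function $\tilde N(\gamma_s^+\mathbb A_sW)$ is dominated by the parabolic maximal function of $W$. Together with (2.2) and (3.4), this proves the nontangential estimate.

**Step 3: the Carleson estimate.** Put $\gamma_s=(\gamma_s^--\gamma_s^+)/2i$. Let $Z$ be the linear space of all values $\mathcal S\psi(0)$ with $\hat\psi\in C_c^\infty(\mathbb R^{n+1}\setminus\{0\})$. By translation and density, every $\mathcal SU$ takes its values in $Z$.

Fix a row of $\gamma_s(z)$. Its restriction to $Z$ has the form $e\mapsto e\cdot\overline{\nu_s(z)}$ with $\nu_s(z)\in Z$. By (3.4) and Carleson's embedding theorem, it suffices to show that $|\nu_s|^2dz\,ds/s$ is a Carleson measure.

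Fix a unit vector $e\in Z$ and a dyadic cube $Q$ of side $\ell$. Choose $\psi$ as above, depending linearly on $e$, with $\mathcal S\psi(0)=e$. Centre it on $Q$ and dilate it to a large fixed multiple of $\ell$. This gives $\psi^Q$ with $|\mathcal S\psi^Q-e|\le1/8$ on $Q$ and $\|\psi^Q\|^2\lesssim|Q|$.

Put $\omega=\mathcal SR_{\varepsilon\ell}\psi^Q$. The function
$$\omega-\mathcal S\psi^Q=-i\varepsilon\ell\,\mathcal S\Lambda\mathcal MR_{\varepsilon\ell}\psi^Q$$
has $L^2$ norm $\lesssim|Q|^{1/2}$ and $\dot H^{-1}$ norm $\lesssim\varepsilon\ell|Q|^{1/2}$. By interpolation and (3.3), its mean over $Q$ is $O(\varepsilon^{1/4})$. Fix $\varepsilon$ small. Using $\|Q_sR_{\varepsilon\ell}\|\lesssim s/(\varepsilon\ell)$ and (3.4), we obtain a constant $C_0\ge1$, independent of $e$ and $Q$, with
$$\operatorname{Re}\int_Q\omega\cdot\bar e\ge\tfrac34|Q|,\qquad\|\omega\|^2\le C_0|Q|,\qquad\int_0^{2\ell}\|\gamma_s\mathbb A_s\omega\|^2\frac{ds}s\le C_0|Q|.\tag{3.5}$$

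Select the maximal dyadic subcubes of $Q$ on which the mean of $|\omega|$ exceeds $8C_0$, or the mean of $\operatorname{Re}\omega\cdot\bar e$ is less than $1/2$. Cubes of the first kind have total measure at most $|Q|/(64C_0)$, so they contribute at most $|Q|/8$ to the first integral in (3.5). The other selected cubes contribute at most $|Q|/2$. By Cauchy–Schwarz, the unselected part of $Q$ has measure at least $|Q|/(64C_0)$.

Consider the part of the box $(0,2\ell)\times Q$ outside the corresponding boxes of the selected cubes. There $|\mathbb A_s\omega|\le8C_0$ and $|\mathbb A_s\omega\cdot\bar e|\ge1/2$. Let
$$\Gamma_e=\{(s,z):\nu_s(z)\ne0,\ |\nu_s(z)/|\nu_s(z)|-e|\le1/(32C_0)\}.$$
At points of this part that lie in $\Gamma_e$, we have $|\nu_s|\le4|\gamma_s\mathbb A_s\omega|$. So $1_{\Gamma_e}|\nu_s|^2dz\,ds/s$ gives this part mass at most $16C_0|Q|$.

Repeat the construction in each selected cube. The total measures of successive generations decay geometrically, so the whole box has mass $\lesssim|Q|$. Finitely many sets $\Gamma_e$ cover $\{\nu_s\neq0\}$. ∎

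## 4. Proof of Theorem A

We describe $U=(h,\Lambda f)$ also by the pair $(f,g)\in\dot H^1\times L^2$ from (1.4). The two norms are equivalent. Variables of the type $(h,\Lambda f)$ were used for elliptic systems in [AMM].

**Step 1: resolvents.** Testing with $(1+\delta H)f$ for small $\delta>0$ shows that $L:\dot H^1\to\dot H^{-1}$ is invertible. This is Kaplan's hidden coercivity; see [AEN, §2.3]. Hence $\mathcal M$ is invertible, and $T$ is closed, densely defined and injective, with dense range.

Let $s\in\mathbb R\setminus\{0\}$. Let $V_s=L^2\cap\dot H^1$, with squared norm $\|w\|^2+s^2\|\Lambda w\|^2$. The equation $(1+isT)U_s=U$ is equivalent to $g_s\in V_s$ and
$$f_s=f+isg_s,\qquad L_sg_s=ag+isLf,\tag{4.1}$$
where
$$L_s=a+is(C_1-C_2)+s^2L=a+is(B_{01}\nabla_x+\operatorname{div}_xB_{10})+is(E+E^*)+s^2L .$$

Put $\Xi=(w,is\nabla_xw)$. The drift and $\partial_t$ do not contribute to $\operatorname{Re}\langle L_sw,w\rangle$. Therefore
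$$\operatorname{Re}\langle L_sw,w\rangle=\operatorname{Re}\langle B\Xi,\Xi\rangle\gtrsim\|\Xi\|^2,$$
$$\operatorname{Re}\langle L_sw,Hw\rangle\ge s^2\|D^{1/2}w\|^2-C\|\Xi\|^2-CK|s|\,\|\Lambda w\|\|w\|\ge\tfrac12s^2\|D^{1/2}w\|^2-C'\|\Xi\|^2 .$$
Testing with $(1+\delta H)w$ shows that $L_s:V_s\to V_s^*$ is invertible, uniformly in $s$. By (4.1), $\sup_s\|R_s\|<\infty$. So $T$ is bisectorial.

**Step 2: the model operator.** Define $\mathcal M_0,T_0,L_s^0,R_s^0,Q_s^0$ by replacing $E$ with $E_0$. Step 1 applies to them unchanged. Put
$$\mathcal S(h,\Lambda f)=\big(h,\Lambda f,\nabla_xf,(\mathcal P_jf)_j\big).$$
For the model operator, $g=a^{-1}(h-B_{01}\nabla_xf-\sum\bar b_j\mathcal P_jf)$ is a bounded matrix function times $\mathcal SU$. The first component of $-\mathcal M_0U$ is
$$-\Lambda^{-1}\operatorname{div}_x(B_{10}g+B_{11}\nabla_xf)-\sum_j\Lambda^{-1}\mathcal P_j^*(b_jg)+\partial_t\Lambda^{-2}(\Lambda f).$$
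Thus $\mathcal M_0$ has the form $\mathcal S'\mathbf M\mathcal S$, and Proposition 3.1 applies to $T_0$.

**Step 3: the remainder.** Fix $(f,g)$, and let $U$ and $U^0$ be the corresponding vectors for $T$ and $T_0$. Let $(f_s,g_s)$ and $(f^0_s,g_s^0)$ solve the two versions of (4.1). Their right sides coincide, and $L_s=L_s^0+is\mathcal R$. Hence $g_s-g_s^0=-isL_s^{-1}\mathcal Rg_s^0$. Since $|s|^{1/2}\|\Lambda^{1/2}w\|\le\|w\|_{V_s}$, estimate (2.3) gives
$$\|g_s-g_s^0\|+\|\Lambda(f_s-f_s^0)\|\lesssim|s|^{1/2}\|\Lambda^{1/2}g_s^0\|\le|s|^{1/2}\|\Lambda^{1/2}\mathcal M_0R_s^0U^0\|.$$

The resolvent bounds imply
$$\|\mathcal M_0R_s^0Q_r^0\|\lesssim\min(1,r/|s|),\qquad\|s\Lambda\mathcal M_0R^0_sQ^0_r\|=\|sT_0R_s^0Q_r^0\|\lesssim\min(1,|s|/r).$$
Therefore $|s|^{1/2}\|\Lambda^{1/2}\mathcal M_0R_s^0Q_r^0\|\lesssim\min(r/|s|,|s|/r)^{1/2}$. Insert the reproducing formula $U^0=2\int_0^\infty(Q_r^0)^2U^0\,dr/r$. Schur's test and Step 2 give
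$$|||g_{\pm s}-g^0_{\pm s}|||+|||\Lambda(f_{\pm s}-f^0_{\pm s})|||\lesssim|||Q_r^0U^0|||\lesssim\|U\|.\tag{4.2}$$
Taking the difference of the two signs, and using Step 2 again, yields $|||Q_sU|||\lesssim\|U\|$.

**Step 4: duality.** Let $T^\sharp=\Lambda\mathcal M^\sharp$ be built from $(B^*,-E,-\partial_t)$ in place of $(B,E,\partial_t)$. It corresponds to the adjoint equation. Its ingredients are $a^*$, $C_1^\sharp=C_2^*$, $C_2^\sharp=C_1^*$ and $L^*$. Steps 1–3 apply to it, with $-H$ in place of $H$.

With $\mathcal J(h,k)=(k,-h)$, formula (1.4) gives
$$\langle\mathcal MU,\mathcal JU^\sharp\rangle=\langle ag,g^\sharp\rangle-\langle Lf,f^\sharp\rangle=\langle\mathcal JU,\mathcal M^\sharp U^\sharp\rangle .$$
So $\mathcal M^*=-\mathcal J\mathcal M^\sharp\mathcal J^{-1}$, and $T^*=\mathcal M^*\Lambda$ is similar to $-T^\sharp$. Thus $T^*$ satisfies the upper quadratic estimate too. The identity $\|U\|^2=2\int_0^\infty\langle Q_sU,Q_s^*U\rangle\,ds/s$ gives the lower estimate for $T$. The $H^\infty$ calculus follows from McIntosh's theorem [Mc]. ∎

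## 5. Proof of Theorem B

We use two standard consequences of quadratic estimates [Mc, AMN].

- If $\psi$ is holomorphic on a slightly larger bisector and decays polynomially at $0$ and $\infty$, then $|||\psi(sT)U|||\lesssim\|U\|$. The two sides are equivalent if $\psi$ vanishes identically on neither sector.
- The spaces with norms $\||T|^\alpha U\|$ form a complex interpolation scale.

Since $\|T^{-1}U\|=\|\mathcal M^{-1}\Lambda^{-1}U\|\approx\|U\|_{\mathcal H^0}$, interpolation gives $\||T|^{\sigma-1}U\|\approx\|U\|_{\mathcal H^\sigma}$. So the functional calculus extends to $\mathcal H^\sigma$, and
$$\int_0^\infty\lambda^{1-2\sigma}\|e^{-\lambda|T|}U\|^2d\lambda\approx\|U\|^2_{\mathcal H^\sigma}\qquad(0\le\sigma<1).\tag{5.1}$$
With Lemma 2.2, this shows that every $U\in\mathcal H_+^\sigma$ gives a solution with the stated norm and trace. For $\sigma=1$ one uses boundedness and strong continuity of the semigroup instead of (5.1).

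For the converse we argue as in [AA]. Let $v\in\mathcal X^\sigma$ be a solution. After mollification in $\lambda$, $U_v$ is a strong solution of $\partial_\lambda U+TU=0$. Integrate the two spectral components and remove the mollification. For $0<\lambda<\mu$ we obtain
$$\chi^+(T)U_v(\mu)=e^{-(\mu-\lambda)|T|}\chi^+(T)U_v(\lambda),\qquad\chi^-(T)U_v(\lambda)=e^{-(\mu-\lambda)|T|}\chi^-(T)U_v(\mu).$$
The norms $\|U_v(\mu)\|$ are bounded along a sequence $\mu\to\infty$, and the adjoint semigroup tends strongly to $0$. So $\chi^-(T)U_v=0$, and
$$U_v(\lambda+\varepsilon)=e^{-\lambda|T|}U_v(\varepsilon)=e^{-\varepsilon|T|}U_v(\lambda).$$
By (5.1), or directly if $\sigma=1$, the vectors $U_v(\varepsilon)$ are bounded in $\mathcal H^\sigma_+$. A weak limit as $\varepsilon\to0$ is the required $U$.

Now let $\sigma=1$. The quadratic estimates give $|||(e^{-s|T|}-R_s)U|||\lesssim\|U\|$. Together with (4.2), this yields
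$$|||\partial_\lambda v-g^0_\lambda|||+|||\Lambda(v-f_\lambda^0)|||\lesssim\|U\|.$$
Pointwise, $|g^0_\lambda|+|\nabla_xf^0_\lambda|+|\Lambda f_\lambda^0|\lesssim|\mathcal SR_\lambda^0U^0|$. Proposition 3.1 and (2.2) give $\|\tilde N(\nabla v,\Lambda v)\|\approx\|U\|$.

If $U\in D(T)$, then $\int_0^1\|U_v(\lambda)-U\|^2d\lambda/\lambda<\infty$. With (2.2) and Lebesgue differentiation, this gives a.e. convergence of the Whitney averages. The maximal estimate extends the convergence to all $U\in\mathcal H^1_+$.

Finally let $U\in\mathcal H_+^0$. Then $v=\partial_\lambda v_1$, where $v_1\in\mathcal X^1$ is the solution with trace $-T^{-1}U$. So the assertions for $\sigma=0$ follow from those for $\sigma=1$. ∎

## 6. Proof of Theorem C

The proof of part 2 uses Proposition 7.1, which is proved independently in the next section. By Theorem B, unique solvability means that the relevant coordinate map is an isomorphism on $\mathcal H^\sigma_+$. Compatibility means that it is also an isomorphism from $\mathcal H_+^\sigma\cap\mathcal H_+^{1/2}$ onto the intersection of the data spaces.

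**Part 1.** The Hilbert space $\mathcal X^{1/2}$ has trace space $\dot H^{1/2}$. On it consider the bounded form
$$\mathfrak a(v,w)=\int_0^\infty\big(\langle B\nabla v,\nabla w\rangle+\langle\partial_tv,w\rangle+\langle Ev,\partial_\lambda w\rangle-\langle\partial_\lambda v,Ew\rangle\big)d\lambda .$$
For a solution with trace $(h,\Lambda f)$, integration by parts gives $\mathfrak a(v,w)=-\langle h,w(0)\rangle$. The last three terms together are skew-Hermitian. As in §4, Step 1, the form $\mathfrak a(v,(1+\delta H)w)$ is coercive for small $\delta$.

By Lax–Milgram, both problems are uniquely solvable for $\sigma=1/2$. We obtain an isomorphism $\mathcal N:\dot H^{1/2}\to\dot H^{-1/2}$, $f\mapsto h$. The adjoint equation has the adjoint form, so its map is $\mathcal N^*$.

The spaces $\mathcal H_+^\sigma$ form a complex interpolation scale. Šneĭberg's theorem says that invertibility on such a scale persists near an interior parameter, with consistent inverses [KMM, Theorem 8.1]. This proves part 1.

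Since $\mathcal H_+^\sigma\cap\mathcal H_+^{1/2}$ is dense in $\mathcal H_+^\sigma$, we also obtain a criterion:

**(∗)** *$(D)_\sigma$ is compatibly well posed if and only if $\|\mathcal Nf\|_{\dot H^{\sigma-1}}\lesssim\|f\|_{\dot H^\sigma}$ on $\dot H^\sigma\cap\dot H^{1/2}$. The problem $(N)_\sigma$ is compatibly well posed if and only if $\|\mathcal N^{-1}h\|_{\dot H^\sigma}\lesssim\|h\|_{\dot H^{\sigma-1}}$ on $\dot H^{\sigma-1}\cap\dot H^{-1/2}$.*

**Part 3.** We claim that $\chi^+(T)$, as an operator on $\mathcal H^\sigma$, depends norm-continuously on $(B,b_j)\in L^\infty$.

Let $(B',b_j')$ be a normalized difference of two such data, and let $E',E_0',\mathcal R'$ be built from $b_j'$. For small complex $\zeta$, replace $B,E,E^*$ by $B+\zeta B'$, $E+\zeta E'$, $E^*+\zeta E'^*$. Do the same for $E_0$, $E_0^*$ and $\mathcal R$. The operators $a,L,L_s,L_s^0$ remain uniformly invertible. The bound (2.3), with a larger constant, and the structure of $\mathcal M_0$ persist. The same holds for the adjoint.

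These are the only properties used in §4. So we get a holomorphic family of resolvents with uniformly bounded $H^\infty$ calculus. Then $\chi^+(T)$ is holomorphic in $\zeta$ [AKM, §6], and Cauchy's estimate proves the claim for $\sigma=1$. The identity $\Lambda^{-1}\chi^+(T)\Lambda=\mathcal M\chi^+(T)\mathcal M^{-1}$ gives it for $\sigma=0$, and interpolation gives the rest.

The ranges of two nearby projections are isomorphic by a map close to the identity. So compatible well-posedness is an open condition in $(B,b_j)$, with locally uniform bounds, and the method of continuity applies. Since $\|B-A_0\|_\infty+\sum\|b_j\|_\infty\lesssim\|A-A_0\|_\infty+M+K$ when the right side is small, part 3 follows.

**Part 2.** First replace $\varphi$ by $\varphi^\varepsilon$. Consider the path $((1-\theta)I+\theta A,\ \theta\varphi^\varepsilon)$, $0\le\theta\le1$, with the splittings $\theta E^\varepsilon$. By Proposition 7.1 and part 1, both coordinate maps are bounded below on $\mathcal H^1_+$ and on $\mathcal H_+^1\cap\mathcal H_+^{1/2}$, uniformly along the path.

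At $\theta=0$ they are onto, since there $\mathcal N=-(\partial_t-\Delta_x)^{1/2}$. By the method of continuity they are onto at $\theta=1$. So both inequalities in (∗) hold at $\sigma=1$ for $\mathcal N^\varepsilon$, uniformly in $\varepsilon$.

By (2.4), $\mathfrak a^\varepsilon(v,\cdot)\to\mathfrak a(v,\cdot)$ in norm for every $v$. Uniform coercivity then gives $\mathcal N^\varepsilon\to\mathcal N$ and $(\mathcal N^\varepsilon)^{-1}\to\mathcal N^{-1}$ strongly. Hence the inequalities hold for $\mathcal N$.

The same argument, with $-H$ in place of $H$, applies to $\mathcal N^*$. Duality gives the inequalities for $\mathcal N$ at $\sigma=0$, and interpolation gives them for all $\sigma\in[0,1]$.

**Part 4.** On $\mathcal H^1_+$, the maps $U\mapsto h$ and $U\mapsto h_\nu$ differ by $O(K)$. This gives the first assertion, after decreasing the smallness thresholds if necessary.

Now assume that $(D)_0$ is compatibly well posed, and let $\tilde Nv\in L^2$. By (2.2) and (2.5), $v(\cdot+\mu)\in\mathcal X^{1/2}$ for every $\mu>0$. By compatibility, $\|v(\cdot+\mu)\|_{\mathcal X^0}\lesssim\|v(\mu)\|$. The right side is bounded along a sequence $\mu\to0$, so $v\in\mathcal X^0$.

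If instead $\tilde N(\nabla v)\in L^2$, apply this to $\partial_yu$, which is a weak solution by difference quotients. By the end of §5, $\partial_yu=\partial_yu_1$ for a solution $u_1$ with $v_1\in\mathcal X^1$. Then $k=u-u_1$ depends only on $z$. It satisfies $\nabla_xk\in L^2(\mathbb R^{n+1})$ and $\partial_tk=\operatorname{div}_xA_{11}\nabla_xk$, where $A_{11}$ is the tangential block of $A$.

Let $k_1\in\dot H^1$ solve $(\partial_t-\Delta_x)k_1=\operatorname{div}_x(A_{11}-I)\nabla_xk$. Then $k-k_1$ is caloric with gradient in $L^2(\mathbb R^{n+1})$, so it is constant. Thus $k_1$ lies in the kernel of the isomorphism $\partial_t-\operatorname{div}_xA_{11}\nabla_x:\dot H^1\to\dot H^{-1}$. Hence $k$ is constant. ∎

## 7. The Rellich estimate

**Proposition 7.1.** *Let $A=A(x)$ be Hermitian. Suppose that $\varphi$ is smooth, with bounded derivatives of every positive order. If $K\le K_0(n,m,\kappa,\|A\|_\infty,M)$, then*
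$$\|h\|\approx\|U\|\approx\|\Lambda f\|\qquad\text{for all }U=(h,\Lambda f)\in\mathcal H_+^1 .$$
*The constants do not depend on the extra smoothness of $\varphi$.*

As in [HL], we use the Dahlberg–Kenig–Nečas–Stein change of variables. We combine Rellich's identity with a half-derivative energy estimate, an idea going back to Brown [Br]. Assume throughout that $K\le1$.

Put $\varphi_\lambda=P_{\eta\lambda}\varphi$, with a small $\eta>0$ to be chosen independently of $K$. Define
$$\Phi(\lambda,z)=(\lambda+\varphi_\lambda(z),z),\qquad j=1+\partial_\lambda\varphi_\lambda,\qquad q=\partial_t\varphi_\lambda,\qquad G=\nabla_{\lambda,x}\varphi_\lambda .$$
Then $|j-1|\le C(n)\eta M\le1/2$ and $|\nabla_x\varphi_\lambda|\le M$. Implicit constants may depend on $\eta$ unless we say otherwise.

We write $(\cdot,\cdot)$ and $\|\cdot\|_+$ for the inner product and norm of $L^2(\mathbb R^{n+2}_+)$. We also set
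$$\Delta_rF=F(\lambda,x,t+r)-F,\qquad[F]=\|\tilde NF\|+|||\lambda\nabla F|||+|||\lambda^2\partial_tF||| .$$

**Lemma 7.2.** *We have*
$$\int_{\mathbb R}\big\||\Delta_rG|\,F\big\|_+^2\frac{dr}{|r|^{3/2}}\lesssim K^{1/4}\|\tilde NF\|^2,\qquad[jF]\lesssim[F].\tag{7.1}$$
*If $(1+\lambda)^2F_1\in L^2(\mathbb R_+^{n+2})$, then*
$$|(qF_1,F_2)|\lesssim K[F_1][F_2].\tag{7.2}$$

*Proof.* For a dyadic cube $Q$ let $W_Q=[\ell(Q),2\ell(Q))\times Q$, and put
$$\|k\|_C^2=\sup_{Q_0}|Q_0|^{-1}\sum_{Q\subset Q_0}|Q|\sup_{W_Q}|k|^2 .$$
Carleson's embedding theorem gives $|||kF|||\lesssim\|k\|_C\|\tilde NF\|$.

For $\psi\in C_c^\infty$, call $\lambda\psi_\lambda*\beta$ a function of *type I*, and $\psi_\lambda*\partial_{x_i}\varphi$ a function of *type II*. The operators $\lambda\partial_\lambda$, $\lambda\nabla_x$ and $\lambda^2\partial_t$ preserve both types and produce kernels of mean zero. So Sobolev's inequality on $W_Q$ reduces suprema to $L^2$ averages of functions of the same type.

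A type I function equals $(\Lambda\psi)_\lambda*b$, where $\Lambda\psi$ is smooth, has mean zero, and is $O((1+\rho)^{-d-1})$. The Fefferman–Stein Carleson estimate for BMO therefore gives $\|k\|_C\lesssim K$ for type I. It also gives $\|k\|_C\lesssim1$ for type II when $\int\psi=0$.

The identity
$$\lambda\partial_\lambda\psi_\lambda=-\lambda\operatorname{div}_x(x\psi)_\lambda-2\lambda^2\partial_t(t\psi)_\lambda\tag{7.3}$$
shows that the components of $G$ are finite sums of functions of types I and II. Hence $\|\lambda\nabla j\|_C+\|\lambda^2\partial_tj\|_C\lesssim1$, which gives $[jF]\lesssim[F]$.

Writing $q=\partial_\lambda(\lambda q)-\lambda\partial_\lambda q$ and using (7.3), we get
$$q=\partial_\lambda k_0+\operatorname{div}_xk_1+\partial_t(\lambda k_2)$$
with $k_0,k_1,k_2$ of type I. Integration by parts and Carleson embedding give (7.2). There is no boundary term at $\lambda=0$, because $k_0=\lambda q=O(\lambda)$ for smooth $\varphi$.

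It remains to prove the first estimate in (7.1). For $\theta\in\mathbb R$ put $k^\theta(\lambda,x,t)=k(\lambda,x,t+\theta\ell^2)$, where $\ell$ is the power of $2$ with $\ell\le\lambda<2\ell$. We claim that
$$\|k^\theta\|_C^2\lesssim\log(2+|\theta|)\|k\|_C^2\ \text{ for all }k,\qquad\|k^\theta-k\|_C^2\lesssim\log(2+|\theta|)\ \text{ for type II}.$$
In both sums, estimate the first $O(\log(2+|\theta|))$ generations below $Q_0$ by the supremum of $|k|$. In the later generations, the translated cubes stay in a fixed dilate of $Q_0$. This gives the first bound. For the second, we may then truncate $\nabla_x\varphi$ to a fixed dilate of $Q_0$. Sobolev's inequality and Plancherel's theorem reduce the bound to
$$\sum_{\ell\in2^{\mathbb Z}}\min(1,|\theta|\ell^2\rho^2)^2(1+\ell\rho)^{-2}\lesssim\log(2+|\theta|).$$

The components of $\lambda^2\partial_tG$ are of type I. Applying the claim to $G$, and to $\lambda^2\partial_tG$ through the fundamental theorem of calculus, gives
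$$\|G^\theta-G\|_C^2\lesssim\min(1,K^2\theta^2)\log(2+|\theta|).$$
Substitute $r=\theta\ell^2$ in (7.1). The integral is then at most a constant times
$$\|\tilde NF\|^2\int_{\mathbb R}\min(1,K^2\theta^2)\log(2+|\theta|)\frac{d\theta}{|\theta|^{3/2}}\lesssim K^{1/4}\|\tilde NF\|^2 .\qquad∎$$

*Proof of Proposition 7.1.* **Step 0: preparation.** Since $A$ is Hermitian and independent of $t$, solutions satisfy
$$\int_{\mathbf Q}|\partial_tu|^2\lesssim\ell(\mathbf Q)^{-2}\int_{2\mathbf Q}|\nabla u|^2\tag{7.4}$$
on interior parabolic cubes. To see this, mollify in $t$ and test with a squared cutoff times $\partial_tu$. Moreover, all $\partial_y^k\partial_t^lu$ are solutions.

By density we may take $U=T^4e^{-\varepsilon|T|}U'$ with $U'\in\mathcal H^1_+$. Then $v$ extends as a solution to $\lambda>-\varepsilon$, with $\|v(\lambda)\|\lesssim(\lambda+\varepsilon)^{-3}\|U'\|$. By Caccioppoli's inequality and (7.4), all $\partial_y^k\partial_t^lu$ and their spatial gradients lie in $L^2(\Omega)$, even after multiplication by $(1+y-\varphi)^2$. This justifies the integrations by parts below.

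Put $w=u\circ\Phi$ and $X=(\partial_yu)\circ\Phi$, so that $\partial_\lambda w=jX$. Whenever $Y,\nabla Y\in L^2(\mathbb R^{n+2}_+)$,
$$(\tilde B\nabla w,\nabla Y)+(j\partial_tw-q\partial_\lambda w,Y)=-\langle h_\nu,Y(0)\rangle.\tag{7.5}$$
Here $\tilde B=j\tilde J^*A\tilde J$ and $\tilde J(\xi_0,\xi')=(\xi_0/j,\ \xi'-\xi_0\nabla_x\varphi_\lambda/j)$. The ellipticity constants of $\tilde B$ do not depend on $\eta$, and $|\Delta_r\tilde B|\lesssim|\Delta_rG|$.

Theorems A and B give $\|\tilde N(\nabla v)\|+|||\lambda\nabla\partial_\lambda v|||\lesssim\|U\|$. Also $|\varphi_\lambda-\varphi|\le\lambda/2$, $|q|\lesssim1/\lambda$, and
$$\partial_tX=(\partial_t\partial_yu)\circ\Phi+q\,(\partial_y^2u)\circ\Phi.$$
Using (7.4) for $\partial_yu$, and then (7.1), we obtain
$$\|\tilde N(\nabla w)\|+[X]+[\partial_\lambda w]\lesssim\|U\|.\tag{7.6}$$

Define the finite quantities
$$\mathcal Q_1=\|D^{1/4}\nabla w\|_+,\qquad\mathcal Q_2=\|D^{3/4}w\|_+,\qquad\mathcal Q^2=\mathcal Q_1^2+\mathcal Q_2^2 .$$
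Then
$$\|D^{1/2}f\|^2=-2\operatorname{Re}(D^{3/4}w,D^{1/4}\partial_\lambda w)\le\mathcal Q^2.\tag{7.7}$$

**Step 1: Rellich's identity.** Let $I=\langle B\nabla v,\nabla v\rangle|_{\lambda=0}$, so that $I\approx\|g\|^2+\|\nabla_xf\|^2$. Test (1.1) with $\partial_yu$, and use $2\operatorname{Re}A\nabla u\cdot\overline{\nabla\partial_yu}=\partial_y(A\nabla u\cdot\overline{\nabla u})$. This gives
$$I-2\operatorname{Re}\langle h_\nu,g\rangle=2\operatorname{Re}\int_\Omega\partial_tu\cdot\overline{\partial_yu}=2\operatorname{Re}\big((\partial_tw,\partial_\lambda w)-(q\partial_\lambda w,X)\big).$$
By (7.2) and (7.6), the right side is $O(\mathcal Q^2+K\|U\|^2)$. The left side also equals $2\operatorname{Re}\langle B_{10}g+B_{11}\nabla_xf,\nabla_xf\rangle-I$. Using both expressions and (7.7), we get
$$\|U\|^2\lesssim\min(\|h_\nu\|,\|\Lambda f\|)\,\|U\|+\mathcal Q^2+K\|U\|^2.\tag{7.8}$$

**Step 2: the test function.** For $0<\delta\le1$ let $Y=(1+\delta H)D^{1/2}w$. Write $Y=P_\lambda Y(0)+Y_1$. At a fixed frequency $(\xi,\tau)$, since $|\tau|^{1/2}\le\rho$,
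$$\int_0^{1/\rho}|\tau||\hat w-\hat f|^2\frac{d\lambda}\lambda\le|\tau|^{1/2}\int_0^\infty|\partial_\lambda\hat w|^2d\lambda,$$
$$\int_{1/\rho}^\infty|\tau||\hat w|^2\frac{d\lambda}\lambda\le|\tau|^{1/2}\rho^2\int_0^\infty|\hat w|^2d\lambda .$$
Also $\int_0^\infty|1_{\lambda\rho<1}-\widehat{p_\lambda}|^2d\lambda/\lambda\lesssim1$. Together with (7.7) and (2.2), these bounds give
$$|||Y_1|||+[P_\lambda Y(0)]+\|\tilde NY\|\lesssim\mathcal Q.\tag{7.9}$$

**Step 3: the half-derivative estimate.** We take real parts in (7.5) with this $Y$, using
$$(F,D^{1/2}F')=c\int_{\mathbb R}(\Delta_rF,\Delta_rF')\,|r|^{-3/2}dr\qquad(c>0).$$

For the elliptic term, write $\Delta_r(\tilde B\nabla w)=\tilde B(\cdot+r)\Delta_r\nabla w+(\Delta_r\tilde B)\nabla w$. By (7.1) and (7.6),
$$\operatorname{Re}(\tilde B\nabla w,\nabla Y)\ge(c_1-c_2\delta)\mathcal Q_1^2-CK^{1/8}\|U\|\mathcal Q,$$
where $c_1,c_2>0$ do not depend on $\eta$.

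For the time term, $\operatorname{Re}(\partial_tw,Y)=\delta\mathcal Q_2^2$. Write $\partial_tw=D^{1/2}(HD^{1/2}w)$ and apply the product rule to $\Delta_r((j-1)Y)$. By (7.1) and (7.9),
$$|(\partial_tw,(j-1)Y)|\le2\|j-1\|_\infty\mathcal Q_2^2+CK^{1/8}\mathcal Q^2 .$$

For the drift term, (7.2), (7.6), (7.9) and $\|\lambda q\|_C\lesssim K$ give
$$|(q\partial_\lambda w,Y)|\le|(q\partial_\lambda w,P_\lambda Y(0))|+|||\lambda q\,\partial_\lambda w|||\cdot|||Y_1|||\lesssim K\|U\|\mathcal Q .$$

Now choose $\delta\le c_1/(2c_2)$, and then $\eta$ so small that $\|j-1\|_\infty\le\delta/4$. Both choices are independent of $K$. Identity (7.5) yields
$$\mathcal Q^2\lesssim\|h_\nu\|\|D^{1/2}f\|+K^{1/8}(\|U\|+\mathcal Q)\mathcal Q .$$
For small $K$ this gives $\mathcal Q^2\lesssim\|h_\nu\|\|\Lambda f\|+K^{1/4}\|U\|^2$. Insert this in (7.8) and absorb the last terms. We obtain $\|U\|\lesssim\min(\|h_\nu\|,\|\Lambda f\|)$. Since $\|h-h_\nu\|\lesssim K\|U\|$, we may replace $h_\nu$ by $h$. ∎
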